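# The sample complexity of variable selection in sparse additive models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many observations are needed to identify the relevant variables of a sparse additive model with dependent random covariates, at polynomially small error probability. The answer is the Gaussian white noise threshold plus a term that is superlinear in the sparsity. This extra term is necessary even when there is no noise and the design law is known. Under a sparse Riesz condition, a polynomial-time algorithm attains the threshold without knowing the design law. We also determine how many nuisance components a model can have before one component can no longer be estimated at the oracle rate. For smoothness two, the answer is $n^{16/25}$.

## 1. Introduction

### 1.1 The model

Let $\phi_1,\phi_2,\dots$ be the functions $\sqrt2\cos2\pi x,\ \sqrt2\sin2\pi x,\ \sqrt2\cos4\pi x,\dots$ on $[0,1]$. For $f=\sum_k\theta_k\phi_k$ put
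$$\|f\|^2=\sum_k\theta_k^2,\qquad |f|_\alpha^2=\sum_kk^{2\alpha}\theta_k^2,\qquad \mathcal W_\alpha=\{f:|f|_\alpha\le1\}.$$
Throughout, $\alpha>1/2$. We observe $n$ independent copies of $(X,Y)$, where $X\in[0,1]^q$ and
$$Y=\mu+\sum_{j\in S}f_j(X_j)+\sigma\varepsilon .$$
Here $\sigma\ge0$, and $\varepsilon$ is standard normal and independent of $X$. The regression function is *admissible* if $|S|\le s$ and, for every $j\in S$, we have $f_j\in\mathcal W_\alpha$ and $\|f_j\|^2\ge\kappa$. The task is to recover $S$.

The design, meaning the law of $X$, is *$(k,\Lambda)$-Riesz* if
$$\Lambda^{-1}\sum_{j\in J}\|h_j\|^2\le\operatorname{Var}\sum_{j\in J}h_j(X_j)\le\Lambda\sum_{j\in J}\|h_j\|^2\tag{1}$$
for all $|J|\le k$ and all bounded Borel functions $h_j$ with $\int_0^1h_j=0$. Wahl's assumptions [1, §3.3] imply (1) with $k=2s$. Conversely, they hold for $(2s,\Lambda)$-Riesz designs with uniform marginals.

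### 1.2 Previous results

The Gaussian white noise version of the problem is well understood through work of Comminges and Dalalyan [3], Ingster and Stepanova [4], Butucea and Stepanova [5], and Wahl (see [1, §3.3]). Its threshold is
$$n\asymp\frac{\sigma^2\log q}{\kappa}+\frac{\sigma^2\sqrt{\log q}}{\kappa^{1+1/(4\alpha)}}.$$

For random design under (1), the best result we know is Wahl's [1, Corollary 3]. When $|S|=s$ and $q\ge n$, an exhaustive search has polynomially small error in $q$ if
$$n\gtrsim\frac{\sigma^2\log q}{\kappa}+\frac{\sigma^2s^{1/(4\alpha)}\sqrt{\log q}}{\kappa^{1+1/(4\alpha)}}+\frac{s^{1+1/(2\alpha)}\log^4q}{\kappa^{1/(2\alpha)}}.\tag{2}$$
Wahl points out two differences from white noise: the factor $s^{1/(4\alpha)}$ and the whole third term. Whether either is necessary was left open.

The random design results of [3] assume a known joint density. The efficient selectors of [6] and [7] assume, respectively, an incoherence condition and fixed $s,\kappa$. For linear models with dependent design, see [8].

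The second problem in [1] is to estimate one component as well as if the others were known. This is possible for a fixed number of components [9, 10]. Sufficient conditions for a growing number are given in [1, 2, 11]. In particular, [2] bounds the risk by the oracle rate plus $s(s/n)^{2\alpha}$ times a power of $\log n$. We know of no earlier lower bound for this remainder. The recent paper [12] treats estimation of the whole function under a bounded joint density.

### 1.3 New results

Constants $c,C>0$ depend only on the smoothness indices and $\Lambda$, unless stated otherwise. Define
$$N(L,L')=\frac{\sigma^2L}{\kappa}+\frac{\sigma^2\sqrt L}{\kappa^{1+1/(4\alpha)}}+\frac{s^{1+1/(2\alpha)}L'}{\kappa^{1/(2\alpha)}} .$$

**Theorem 1.** *There is $\kappa_0(\alpha)>0$ such that the following holds for all $s\ge1$, $q\ge2s$, $\sigma\ge0$, $0<\kappa\le\kappa_0$ and $0<\delta\le1/8$.*

*(a) If $n\ge C\,N\big(\log\frac q\delta,\log\frac q{\kappa\delta}\big)$, there is a selector with $\mathbb P(\hat S\ne S)\le\delta$ for every admissible function and every $(2s,\Lambda)$-Riesz design.*

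*(b) There is $k_0=O(\Lambda^2\log2\Lambda)$ such that, for $(k_0s,\Lambda)$-Riesz designs, the same guarantee is attained with a number of arithmetic operations polynomial in $n$ and $q$.*

*(c) If $n<c\,N\big(\log\frac q\delta,\log\frac1\delta\big)$, there is a $(q,70)$-Riesz design with uniform marginals for which every selector has $\mathbb P(\hat S\ne S)>\delta$ at some admissible function with $|S|=s$. The selector may know the design.*

Thus, for $\Lambda\ge70$, the minimax sample complexity is of order $N(\log\frac1\delta,\log\frac1\delta)$ whenever $\delta$ is at most a fixed positive power of $\kappa/q$.

This covers the regime of [1], where $q\ge n$ and $\delta$ is a fixed negative power of $q$. Indeed, (c) then forces $\log(1/\kappa)\lesssim\log q$. In that regime the necessary and sufficient condition is
$$\boxed{\ \kappa\ \gtrsim\ \frac{\sigma^2\log q}{n}+\Big(\frac{\sigma^2\sqrt{\log q}}{n}\Big)^{\frac{4\alpha}{4\alpha+1}}+s\Big(\frac{s\log q}{n}\Big)^{2\alpha}.\ }$$

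So the factor $s^{1/(4\alpha)}$ in (2) can be removed. The third term of (2) is necessary, and its correct logarithmic factor is $\log q$.

For example, let $\alpha=2$, $\sigma=1$, $s=n^a$, and let $q$ be polynomial in $n$. The white noise rate is correct for $a<28/45$ and wrong for $a>28/45$. For $a>4/5$, selection is impossible even at constant signal strength.

This obstruction comes from dependence. For independent uniform covariates and fixed $\kappa,\sigma$, median-of-means estimates of marginal Fourier coefficients recover $S$ from $O(s\log q)$ observations.

For the second problem, take $q=s$ and drop the lower bounds on $\|f_j\|$. Let $f_1\in\mathcal W_\beta$ with $\beta\ge\alpha$, and let the other components lie in $\mathcal W_\alpha$. Let $\mathcal R$ be the minimax value of $\mathbb E\|\hat f_1-f_1\|^2$ over these functions and all $(s,\Lambda)$-Riesz designs, where $\Lambda\ge70$.

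**Theorem 2.** *Put $\mathcal O=(\sigma^2/n)^{2\beta/(2\beta+1)}$ and $\mathcal B=s(s/n)^{2\alpha}$. Then*
$$c\min\big\{1,\ \mathcal O+\min(\mathcal B,(s^2/n)^{2\beta})\big\}\le\mathcal R\le C\min\{1,\ \mathcal O+\mathcal B\}.$$
*In particular, $\mathcal R\asymp\min\{1,\mathcal O+\mathcal B\}$ if $\beta=\alpha$, and also if $\alpha\ge3/2$ and $\sigma=1$.*

In these cases, with $\sigma=1$, the oracle rate $\mathcal O$ is attainable **if and only if** $s^{2\alpha+1}\lesssim n^{2\alpha-2\beta/(2\beta+1)}$. For $\alpha=\beta=2$ this reads $s\lesssim n^{16/25}$.

**Scope.** As in [1], the selectors are tuned using $\alpha,\Lambda,s,\kappa,\sigma$. For fixed $\delta$, the bounds on the third term in Theorem 1 differ by one logarithm. The lower bounds are worst-case over designs.

### 1.4 Method

For the upper bounds, we test variables at a low resolution while projecting out the other variables at a high resolution. The high resolution decreases with the number of variables under test. This decrease pays for uniformity over supports.

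For the lower bounds, we construct a well-conditioned design in which a function of one covariate *equals* an additive function of the others, outside a very rare event.

## 2. A sampling lemma

For all upper bounds we pair the observations. From a pair $(X,Y),(X',Y')$ form
$$y=\frac{Y-Y'}{\sqrt2},\qquad\psi_{jk}=\frac{\phi_k(X_j)-\phi_k(X'_j)}{\sqrt2}.$$
Then $y=\sum_{j,k}\theta_{jk}\psi_{jk}+\sigma\varepsilon$, where $\theta_j$ is the coefficient sequence of $f_j$ and $\theta_j=0$ for $j\notin S$. We have $|\psi_{jk}|\le2$, and second moments of linear combinations of the $\psi_{jk}$ equal the variances in (1). In the upper bounds, $n$ denotes the number of pairs. This affects only constants.

By (1) and Cauchy–Schwarz, the tail $r_m=\sum_{j\in S}\sum_{k>m}\theta_{jk}\psi_{jk}$ satisfies
$$\mathbb Er_m^2\le\Lambda sm^{-2\alpha},\qquad r_m^2\le Cs^2m^{1-2\alpha}.\tag{3}$$

Restricted isometry for general bounded systems requires two logarithms [13], and we can afford only one. The next lemma exchanges the second logarithm for a small power of the number of blocks outside a fixed set. Its proof uses Maurey's empirical method, level sets as in Haviv and Regev [14], and the idea of Burstein, Iosevich and Krause [15] of charging corrections at all levels to one potential.

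**Lemma 3.** *Let $\psi_1(z),\dots,\psi_q(z)\in\mathbb R^m$ satisfy $\|\psi_j(z)\|^2\le4m$, and put $g_v=\sum_j\langle v_j,\psi_j\rangle$. Fix $S$ with $|S|\le s$, an integer $b\ge1$, $\gamma\in(0,1]$ and $\delta\le1/8$. Let $\Theta$ be the set of unit vectors with at most $b$ nonzero blocks outside $S$. Suppose $\Lambda^{-1}\le\mathbb Eg_v(z)^2\le\Lambda$ on $\Theta$. If*
$$n\ge C_{\gamma,\Lambda}(s+b)\,m\,b^\gamma\log(qm/\delta),$$
*then, with probability at least $1-\delta$, independent copies $z_1,\dots,z_n$ of $z$ satisfy*
$$K^{-1}\le\frac1n\sum_ig_v(z_i)^2\le K\qquad\text{for all }v\in\Theta,$$
*where $K=5000\Lambda$.*

*Proof.* Constants here depend on $\gamma$ and $\Lambda$. We may assume $s,b\le q$. Put $D=(s+b)m$, so that $|g_v|\le2\sqrt D$. Since $Db^\gamma\le2q^2m$, a sufficiently large $C_{\gamma,\Lambda}$ gives
$$n\ge C'Db^\gamma\log(qn/\delta)\tag{4}$$
for any prescribed $C'$.

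Draw $2n$ points. For each $i\le n$, toss a fair coin to assign one of $z_i,z_{n+i}$ to a first sample and the other to a second sample. Let $P,P'$ be the two empirical measures and $Q=(P+P')/2$.

We use the matrix Chernoff bound [16] in this form. If independent positive semidefinite $m\times m$ matrices have norms at most $B$, and the mean of their sum has norm at most $u$, then their sum has norm above $6u$ with probability at most $m2^{-6u/B}$. Hence, except with probability $qm2^{-3n/m}\le\delta/4$,
$$Q\langle x,\psi_j\rangle^2\le6\Lambda\|x\|^2\qquad\text{for all }j,x.\tag{5}$$
Fix $2n$ points satisfying (5). The *levels* are the numbers $\lambda=2^i\lambda_0\le2\sqrt D$ with $i\ge0$, where $\lambda_0$ is a small constant.

*Step 1: corrections.* Suppose $h=\langle w,\Psi\rangle$ with $\|\Psi(z)\|\le1$. Start from $w'=0$ and run through any set of levels in decreasing order. At level $\lambda$, while some point has $|\langle w-w',\Psi(z_i)\rangle|>\lambda$, add $\pm\lambda\Psi(z_i)$ to $w'$, using the sign of this error.

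Each correction decreases $\|w-w'\|^2$ by at least $\lambda^2$. At the end of level $\lambda$, the function $\langle w',\Psi\rangle$ is within $\lambda$ of $h$ at all $2n$ points. If $t_\lambda$ is the total number of corrections made by then, geometric summation gives
$$\sum_\lambda\lambda^2t_\lambda\le\tfrac43\|w\|^2.\tag{6}$$
We always take $\Psi=(\psi_{j_1},\dots,\psi_{j_t})/\sqrt{4tm}$ for some list of blocks, with repetitions allowed.

*Step 2: approximations.* Fix $v\in\Theta$. Write $g=g_v=g_S+g_T$, where $T$ is the set of nonzero blocks outside $S$. Apply Step 1 to $g_S$ through all levels, with $\|w\|^2\le4sm$. Approximate $g_T$ as follows.

- For $\lambda\ge2\sqrt{bm}$, use zero, since $|g_T|\le\lambda$.
- For $\lambda\le\sqrt m$, list the elements of $T$ and run Step 1 once through these levels, with $\|w\|^2\le4bm$.
- At each of the $O(\log2b)$ remaining levels, first subsample the blocks as described next.

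If $T$ is empty there is nothing to do. Otherwise let $a=\sum_{j\in T}\|v_j\|\le\sqrt b$. Let the random function $V$ equal $a\langle v_j,\psi_j\rangle/\|v_j\|$ with probability $\|v_j\|/a$. Then $\mathbb EV=g_T$. Put
$$p=8/\gamma,\qquad H=H_0b^{\gamma/2},\qquad t=\lceil Hbm/\lambda^2\rceil,$$
where $H_0$ is a large constant. By (5) and $|V|\le2\sqrt{bm}$, we have $Q|V|^p\le C(bm)^{p/2}/m$.

For the mean $\bar V$ of $t$ independent copies of $V$, the Marcinkiewicz–Zygmund inequality gives $\mathbb E|\bar V-g_T|^p\le C_pt^{-p/2}\mathbb E|V|^p$ pointwise. By Markov's inequality, some realization satisfies
$$\lambda^2Q\{|\bar V-g_T|>\lambda\}\le4bm\cdot CH^{-p/2}/m\le CH_0^{-4/\gamma}/b .$$
List its $t$ blocks and apply Step 1 to $\bar V$ at this single level. Here $\|w\|^2=4tm\cdot a^2/t\le4bm$.

Adding the two parts gives a function $h_\lambda$ at every level. It is determined by a *word*, consisting of a list of block indices and two lists of corrections. Each correction records a level, a sign and a sample index. The alphabet has at most $(qn)^3$ letters, and decoding a word uses neither $v$ nor the coins.

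Let $N_\lambda$ be the word length and $E_\lambda=\{|g-h_\lambda|>3\lambda\}$. The estimates above and (6) give
$$\sum_\lambda\lambda^2Q(E_\lambda)\le CH_0^{-4/\gamma},\qquad
\sum_\lambda\lambda^2(N_\lambda+1)\le CD+CHbm\log2b\le CH_0Db^\gamma.\tag{7}$$

*Step 3: the coins.* For a fixed set $A$ of the $2n$ points, Hoeffding's inequality gives $|P(A)-Q(A)|\le\sqrt{Q(A)x/n}$, except with probability $2e^{-x}$. This implies
$$Q(A)\le2\min\{P(A),P'(A)\}+x/n.$$
Take a union bound over all levels and words. With probability at least $1-\delta/4$, this inequality holds for all sets $A_\lambda=\{|h_\lambda|>4\lambda\}$, with $x=x_\lambda=C(N_\lambda+1)\log(qn/\delta)$.

We have $\{|g|>7\lambda\}\subset A_\lambda\cup E_\lambda$ and $A_\lambda\subset\{|g|>\lambda\}\cup E_\lambda$. Also, pointwise,
$$g^2\le49\lambda_0^2+196\sum_\lambda\lambda^2\mathbf 1_{|g|>7\lambda},\qquad\sum_\lambda\lambda^2\mathbf 1_{|g|>\lambda}\le\tfrac43g^2 .$$
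Since $P,P'\le2Q$, it follows that
$$Qg^2\le523\min\{Pg^2,P'g^2\}+49\lambda_0^2+196\sum_\lambda\lambda^2\big(5Q(E_\lambda)+x_\lambda/n\big).$$
Choose $\lambda_0$ small, then $H_0$ large, then $C'$ in (4) large. By (7), with overall probability at least $1-\delta/2$,
$$Qg_v^2\le523\min\{Pg_v^2,P'g_v^2\}+\frac1{8\Lambda}\qquad\text{for all }v\in\Theta.\tag{8}$$

*Step 4: removing the second sample.* Suppose the first sample has $Pg_v^2\notin[K^{-1},K]$ for some $v$. Given that sample, $P'g_v^2$ has variance at most $4D\Lambda/n$. By Chebyshev's inequality it lies in $[1/(2\Lambda),2\Lambda]$ with probability at least $1/2$. In that case (8) fails. So the first sample fails with probability at most $\delta$. ∎

## 3. Proof of Theorem 1(a) and (b)

### 3.1 A common event

Keep $K=5000\Lambda$. Let $\rho=1$ in part (a). In part (b), let
$$\rho=1+\lceil30K^2\log(10^4K^4)\rceil,\qquad k_0=\rho+1.$$
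In both parts the design is $((\rho+1)s,\Lambda)$-Riesz. Let $\tau>0$ be sufficiently small in terms of $\Lambda$. Define the resolutions
$$m_b=\Big\lceil\Big(\frac{s}{\tau b\kappa}\Big)^{1/(2\alpha)}\Big\rceil\quad(1\le b\le s),\qquad d=m_s .$$
Superscripts on $\theta$ restrict the frequencies. For $j\in S$,
$$\|\theta_j^{>d}\|^2\le\tau\kappa,\qquad\|\theta_j^{\le d}\|^2\ge(1-\tau)\|\theta_j\|^2.\tag{9}$$

In this section, all data vectors lie in $\mathbb R^n$ and are divided by $\sqrt n$. For a given $b$, write $m=m_b$ and use the following notation:

- $A_U$ has columns $\psi_{jk}$ with $j\in U$ and $k\le m$.
- $B_U$ is its submatrix with $k\le d$.
- $P_U^\perp$ projects onto the orthogonal complement of the range of $A_U$.

Then
$$y=\bar y+\xi,\qquad\bar y=A_S\theta_S^{\le m}+r_m,\qquad\xi\sim N(0,\nu I),\quad\nu=\sigma^2/n .$$

With probability at least $1-\delta/2$, for every $b\le s$,
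$$K^{-1}I\preceq A_U^\top A_U\preceq KI\quad\text{whenever }|U\setminus S|\le\rho b,\qquad\quad\|r_m\|^2\le K\tau b\kappa.\tag{10}$$
For the first assertion, apply Lemma 3 with $\rho b$ in place of $b$, with $\gamma=1/(2\alpha)$, and with error probability $\delta/(4s)$. Its hypothesis holds because
$$s\,m_b\,b^{1/(2\alpha)}\le Cs^{1+1/(2\alpha)}\kappa^{-1/(2\alpha)},\qquad\log(4qsm_b/\delta)\le C\log\frac q{\kappa\delta}.$$
For the second, (3) and the scalar Chernoff bound give $\|r_m\|^2\le3\Lambda sm^{-2\alpha}$, except with probability $e^{-cn/(sm)}\le\delta/(4s)$.

Condition on a design satisfying (10). For a matrix $G$ with $n$ columns, define
$$Z(G)=\|Gy\|^2-\nu\|G\|_F^2 .$$
Suppose $\|G\|_{\rm op}^2\le K$. The weighted chi-square inequality [17, Lemma 1] and the Gaussian tail bound show that, except with probability $4e^{-x}$,
$$\big|\|G\xi\|^2-\nu\|G\|_F^2\big|\le2K\nu\big(\sqrt{x\operatorname{rank}G}+x\big),\qquad2|\langle G\bar y,G\xi\rangle|\le\tfrac14\|G\bar y\|^2+8K\nu x .$$

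Each matrix analysed below is determined by the design and a triple $(b,U,T)$ with $|U\triangle S|\le(\rho+1)b$. It has rank at most $d|T|$ and satisfies $\|G\|_{\rm op}^2\le K$. There are at most three such matrices per triple, and at most $(q+1)^{(\rho+1)b+t}$ triples with given $b$ and $|T|=t$.

Put $L=\log(q/\delta)$ and $x=C(b+t)L$. By hypothesis, $\nu(\sqrt{dL}+L)/\kappa$ is smaller than any prescribed constant. A union bound therefore gives, with probability at least $1-\delta/2$,
$$\big|Z(G)-\|G\bar y\|^2\big|\le\tfrac14\|G\bar y\|^2+\tau(b+|T|)\kappa\tag{11}$$
for all these matrices simultaneously. In particular, (11) applies to sets chosen from the data. The rest of this section is deterministic given (10) and (11).

### 3.2 Part (a)

Let $J,T$ be disjoint, with $|J|\le s$ and $1\le|T|\le s$. Use resolution $m_b$ with $b=|T|$, and let $\Pi_{J,T}$ project onto the range of $P_J^\perp B_T$. Say that $J$ *passes* if
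$$Z(\Pi_{J,T})\le\frac{|T|\kappa}{8K}\qquad\text{for every such }T.$$
Output a passing set of least cardinality, or the empty set if none passes.

The set $S$ passes. Indeed $\Pi_{S,T}\bar y=\Pi_{S,T}r_m$, so $Z(\Pi_{S,T})\le(\frac54K+2)\tau b\kappa$.

Now let $J\ne S$ with $|J|\le|S|$, and take $T=S\setminus J$. Then $b=|T|\ge1$ and $|J\setminus S|\le b$. Moreover,
$$\Pi_{J,T}\bar y=P_J^\perp B_T\theta_T^{\le d}+\Pi_{J,T}\big(A_T\theta_T^{(d,m]}+r_m\big).$$
By (9) and (10), the first term has squared norm at least $(1-\tau)b\kappa/K$. The second has norm at most $2\sqrt{K\tau b\kappa}$. Hence $\|\Pi_{J,T}\bar y\|^2\ge b\kappa/(2K)$, and (11) gives
$$Z(\Pi_{J,T})\ge\frac{3b\kappa}{8K}-2\tau b\kappa>\frac{b\kappa}{8K}.$$
So $J$ does not pass, and the output is $S$. ∎

### 3.3 Part (b)

The algorithm alternates enlargement and pruning, as in greedy sparse recovery [18, 19].

Start with $J=\emptyset$. Let $\ell$ run through $2^{i_0},2^{i_0-1},\dots,1$, where $i_0=\lceil\log_2(s/\kappa)\rceil$. At each stage set $b=\min(\ell,s)$, use resolution $m_b$, and do the following.

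1. **Enlarge.** Set $U=J$. Repeat $\rho-1$ times: add to $U$ the $b$ indices $j\notin U$ with the largest scores $Z(B_j^\top P_U^\perp)$. If fewer than $b$ remain, add them all.
2. **Prune.** For $j\in U$, let $G_j$ consist of the rows of the pseudoinverse $A_U^+$ indexed by $(j,k)$ with $k\le d$. Put $z_j=Z(G_j)$. Replace $J$ by $\{j\in U:z_j\ge\kappa/4\}$. If this set has more than $s$ elements, keep the $s$ with the largest $z_j$.

There are $O(\log n)$ stages, each consisting of linear algebra and sorting of polynomial size.

Define
$$\Delta(J)=\|\theta_{S\setminus J}\|^2+\kappa|J\setminus S|.$$
Initially $\Delta\le s\le\ell\kappa$. We show that a stage starting with $\Delta\le\ell\kappa$ ends with $\Delta\le\ell\kappa/2$. The final set then has $\Delta<\kappa$, so it equals $S$.

At the start of a stage, $|S\setminus J|\le b$ and $|J\setminus S|\le b$. Hence $|U\setminus S|\le\rho b$ and $|S\setminus U|\le b$ throughout the stage, and (10) and (11) apply. Below, $O(\cdot)$ hides constants depending on $\Lambda$ but not on $\tau$.

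*Enlargement.* Consider one step, and put
$$I=S\setminus U,\qquad v=P_U^\perp A_S\theta_S^{\le m},\qquad V=\|v\|^2 .$$
By (9) and (10),
$$\tfrac12\kappa|I|\le\tfrac12\|\theta_I\|^2\le\|\theta_I^{\le m}\|^2\le KV.\tag{12}$$
Splitting the frequencies at $d$ gives
$$V=\langle v,A_I\theta_I^{\le m}\rangle\le\|B_I^\top v\|\sqrt{KV}+\sqrt V\sqrt{K\tau\kappa|I|}\le\|B_I^\top v\|\sqrt{KV}+K\sqrt{2\tau}\,V .$$
Therefore $\|B_I^\top v\|^2\ge V/(4K)$.

For $|T|\le b$, the scores over $T$ sum to $Z(B_T^\top P_U^\perp)$. By (10) and (11),
$$\tfrac38\|B_T^\top v\|^2-O(\tau b\kappa)\le Z(B_T^\top P_U^\perp)\le\tfrac52\|B_T^\top v\|^2+O(\tau b\kappa).$$
Compare the chosen batch $T$ with a batch of the same size containing $I$. This gives
$$\|B_T^\top v\|^2\ge\frac V{30K}-O(\tau b\kappa).$$
Adding $T$ decreases $V$ by at least the squared norm of the projection of $v$ onto the range of $B_T$, which is at least $\|B_T^\top v\|^2/K$. Thus
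$$V_{\rm new}\le\Big(1-\frac1{30K^2}\Big)V+O(\tau b\kappa).$$
At the start of the stage, $V\le K\|\theta_{S\setminus J}\|^2\le K\ell\kappa$. After enlargement, therefore,
$$V\le\big(10^{-4}K^{-3}+O(\tau)\big)\ell\kappa .$$

*Pruning.* For the final $U$ and $I=S\setminus U$, write
$$A_U^+\bar y=\theta_U^{\le m}+e,\qquad e=A_U^+(A_I\theta_I^{\le m}+r_m).$$
By (10), $\|e\|^2\le2K^2(\|\theta_I\|^2+\tau b\kappa)$. Put $\eta=10^{-3}\ell\kappa$. Then (12) and the bound on $V$ give
$$\|\theta_I\|^2\le\eta,\qquad\|e\|^2\le\eta .$$

Let $J'$ be the pruned set. Let $F=J'\setminus S$ be the false variables retained, and $M=(U\cap S)\setminus J'$ the true variables dropped. Apply (11) to the stacked matrices $(G_j)_{j\in F}$ and $(G_j)_{j\in M}$. Using (9), $|F|\le\rho b$, $\kappa|M|\le\|\theta_M\|^2$ and $\|a+e\|^2\ge\frac34\|a\|^2-3\|e\|^2$, we get
$$\sum_{j\in F}z_j\le2\eta,\qquad\sum_{j\in M}z_j\ge\tfrac12\|\theta_M\|^2-3\eta .$$
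The first inequality gives $\kappa|F|\le8\eta$. To use the second, consider two cases.

- If the cap $s$ was not used, then $\sum_Mz_j\le\kappa|M|/4\le\|\theta_M\|^2/4$.
- If it was used, then $|J'|=s\ge|S|$, so $|F|\ge|M|$. Retained scores are positive and dominate dropped ones, so $\sum_Mz_j\le\sum_Fz_j\le2\eta$.

In both cases $\|\theta_M\|^2\le12\eta$. Hence $\Delta(J')\le21\eta\le\ell\kappa/2$. ∎

## 4. Proof of Theorem 1(c)

Fix a smooth function $\chi$ with compact support in $(0,1)$, with $\chi(1-t)=-\chi(t)$ and $\int\chi^2=1$. Let $F$ be a linear combination of copies of $\chi$ rescaled to disjoint intervals of length $w$ in $[0,1]$. Then
$$|F|_\alpha^2\le C_\alpha w^{-2\alpha}\|F\|^2.\tag{13}$$
For integer $\alpha$ this follows by differentiation and Parseval's identity. The general case follows by Hölder's inequality between the orders $0$ and $\lceil\alpha\rceil$.

### 4.1 A well-conditioned design with a hidden relation

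**Lemma 4.** *Let $r\ge16$ be even and $0<w\le1/4$. Put*
$$h=2\lceil\sqrt{rw}\,\rceil,\qquad W=rw/h^2,\qquad p=w/r,$$
*so that $\min(1,rw)/16\le W\le1/4$. There is an $(r+1,70)$-Riesz vector $(X_0,\dots,X_r)$ with uniform marginals such that, with probability at least $1-p$,*
$$\sum_{k=1}^r\chi(X_k/w)=h\,\chi(X_0/W).\tag{14}$$

*Proof.* Note that $h\le r$. Put $a=Wh/r+p=w/h+w/r\le w$ and $\pi_0=(w-a)/(1-a)\in[0,w]$.

To *pair up* an even set of coordinates, choose a uniformly random perfect matching and treat its pairs independently. With probability $\pi_0$, a pair equals $(wu,w(1-u))$ for a fresh uniform $u\in[0,1]$. Otherwise its two entries are independent and uniform on $(w,1]$.

Let $t$ be uniform on $[0,1]$, and independently choose one of three scenarios.

- **Cluster**, with probability $W$. Set $X_0=Wt$. Set a uniformly random subset of $h$ of the other coordinates equal to $wt$. Pair up the rest.
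- **Rare**, with probability $p$. Set $X_1=\dots=X_r=wt$.
- **Ordinary**, with probability $1-W-p\ge1/2$. Pair up $X_1,\dots,X_r$.

In the last two scenarios, $X_0$ is drawn independently and uniformly from $(W,1]$.

All marginals are uniform, because $a+(1-a)\pi_0=w$. Every matched pair contributes zero to the left side of (14). So (14) holds outside the rare scenario. It remains to verify (1).

*Symmetric sums.* For a bounded function $F$, let $v(F)$ be its variance under Lebesgue measure, and put $\Sigma_F=\sum_{k=1}^rF(X_k)$. We claim that
$$\operatorname{Var}\Sigma_F\le8r\,v(F),\qquad\mathbb E\operatorname{Var}(\Sigma_F\mid X_0)\ge\tfrac14r\,v(F).\tag{15}$$
Subtract a constant so that $\int_w^1F=0$. Let $A$ and $B$ be the averages of $F^2$ over $[0,w]$ and $(w,1]$. Then
$$\tfrac34(wA+B)\le v(F)\le wA+B .$$
The sum $V$ of $F$ over one matched pair satisfies
$$|\mathbb EV|\le\tfrac12\sqrt A,\qquad B\le\operatorname{Var}V\le4wA+2B .$$
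Put $c_0=\frac r2\mathbb EV$, so that $|c_0|\le r\sqrt A/4$. In the ordinary, cluster and rare scenarios, the conditional mean of $(\Sigma_F-c_0)^2$ is at most, respectively,
$$r(2wA+B),\qquad r(2wA+B)+2h^2A,\qquad2r^2A .$$
Since $Wh^2=pr^2=rw$, we obtain $\operatorname{Var}\Sigma_F\le6r(wA+B)\le8r\,v(F)$.

For the second bound in (15), keep only the event $X_0>W$. On this event the conditional law of $\Sigma_F$ does not depend on $X_0$. Therefore
$$\begin{aligned}
\mathbb E\operatorname{Var}(\Sigma_F\mid X_0)
&\ge\min_x\Big[\tfrac12\big(\tfrac r2B+(c_0-x)^2\big)+p\,\mathbb E(rF(wt)-x)^2\Big]\\
&\ge\tfrac r4B+\tfrac p2\,\mathbb E(rF(wt)-c_0)^2\\
&\ge\tfrac r4B+\tfrac9{32}rwA .
\end{aligned}$$
This proves (15).

Let $F_0$ be bounded and put $\mathcal V=\operatorname{Var}(F_0(X_0)+\Sigma_F)$. By (15), $r\,v(F)\le4\mathcal V$ and $v(F_0)\le2\mathcal V+16r\,v(F)\le66\mathcal V$. Hence
$$\tfrac1{70}\big(v(F_0)+r\,v(F)\big)\le\mathcal V\le16\big(v(F_0)+r\,v(F)\big).\tag{16}$$

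*General sums.* The coordinates $X_1,\dots,X_r$ are exchangeable given $X_0$. Let $\Gamma(F,G)=\operatorname{Cov}(F(X_1),G(X_2))$. Since $\operatorname{Var}\Sigma_F=r\,v(F)+r(r-1)\Gamma(F,F)$, (15) gives
$$|\Gamma(F,F)|\le\frac{7v(F)}{r-1}\le\frac{v(F)}2 .$$
Given $F_1,\dots,F_r$, let $F$ be their average and put $G_k=F_k-F$. Then $\sum_kG_k=0$. By exchangeability, $\sum_kG_k(X_k)$ is uncorrelated with $F_0(X_0)+\Sigma_F$. Its variance is
$$\sum_k\big(v(G_k)-\Gamma(G_k,G_k)\big),$$
which lies between $\frac12\sum_kv(G_k)$ and $\frac32\sum_kv(G_k)$. Combine this with (16) and the identity $\sum_{k\ge1}v(F_k)=r\,v(F)+\sum_kv(G_k)$ to obtain (1) with $\Lambda=70$. ∎

### 4.2 The third term

Assume that for every $(q,70)$-Riesz design with uniform marginals, some selector has error at most $\delta$ at all admissible functions with $|S|=s$. We show that $n$ is at least a constant times each term of $N(\log\frac q\delta,\log\frac1\delta)$.

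First let $s\ge33$. Put $r=2\lfloor(s-1)/4\rfloor$ and $w=(C_*\kappa/r)^{1/(2\alpha)}$, where $C_*$ is a large constant. Take two independent copies of the vector in Lemma 4, and make the remaining covariates independent and uniform. Variances add over independent blocks, so this design is $(q,70)$-Riesz.

The *baseline* function has the component $\phi_1/2$ on $s-1$ variables. These include $X_1,\dots,X_r$ of both copies and neither copy's $X_0$. Hypothesis $i\in\{1,2\}$ adds to the baseline, in copy $i$, the function
$$g(X_0)+\sum_{k=1}^ru(X_k),\qquad u(x)=\sqrt{\frac\kappa{rw}}\,\chi(x/w),\quad g(x)=-h\sqrt{\frac\kappa{rw}}\,\chi(x/W).\tag{17}$$
Here $\|g\|^2=\kappa$ and $\|u\|^2=\kappa/r$. Since $(rw)^{2\alpha}\ge rw^{2\alpha}=C_*\kappa$, (13) gives
$$|u|_\alpha^2\le C_\alpha/C_*,\qquad|g|_\alpha^2\le C_\alpha16^{2\alpha}\max(\kappa,1/C_*).$$
Choose $C_*$ large and then $\kappa_0\le1/16$ small, so that $w\le1/4$ and $|u|_\alpha,|g|_\alpha\le1/4$. Both hypotheses are then admissible, and their supports are distinct sets of size $s$.

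By (14), the two regression functions agree outside an event of probability at most $2p$. Using the same covariates and noise, the two data sets are identical with probability at least $(1-2p)^n\ge e^{-4pn}$. Hence $2\delta\ge e^{-4pn}$, which gives
$$n\ge\frac r{4w}\log\frac1{2\delta}\ge c\,s^{1+1/(2\alpha)}\kappa^{-1/(2\alpha)}\log\frac1\delta.\tag{18}$$

If $s\le32$, use independent uniform covariates and a baseline on $s-1$ variables. Add $\sqrt{\kappa/w}\,\chi(x/w)$, with $w=(C_*\kappa)^{1/(2\alpha)}\le1/4$, on one or the other of two remaining variables. The same argument with $p=w$ gives (18).

### 4.3 The first two terms

This is the classical testing argument, adapted to random design. Let $\sigma>0$. Use independent uniform covariates and a baseline on $s-1$ variables, and let $P_0$ be the resulting law of the data. For each of the $M=q-s+1\ge\max(2,q/2)$ other variables $j$, let $P_j$ be the law after adding a possibly random admissible component on $X_j$.

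Suppose that both $\mathrm{KL}(P_j\|P_0)$ and $\mathrm{KL}(P_0\|P_j)$ are at most $D$ for all $j$. The $M$ events of correct selection are disjoint, so one of them has $P_0$-probability at most $1/M$. Data processing gives
$$D\ge(1-\delta)\log M-\log2,\qquad D\ge\tfrac12\log\tfrac1\delta-\log2\ge\tfrac16\log\tfrac1\delta .$$
Together these imply $D\ge cL$, where $L=\log(q/\delta)$.

Adding $\sqrt\kappa\,\phi_1$ allows $D=n\kappa/(2\sigma^2)$. This gives the first term.

For the second, let $m=\lfloor(C_\alpha\kappa)^{-1/(2\alpha)}\rfloor\ge1$ and add
$$f_\omega(x)=\sqrt\kappa\sum_{k=0}^{m-1}\omega_k\chi(mx-k)\tag{19}$$
with independent uniform signs $\omega_k$. This component is admissible by (13). Put $z_k=\kappa\sigma^{-2}\sum_i\chi(mX_j^i-k)^2$. Given the design, the likelihood ratio is $\prod_ke^{-z_k/2}\cosh(\sqrt{z_k}\,G_k)$, where the $G_k$ are independent standard normals under $P_0$.

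Its second moment is $\prod_k\cosh z_k$, so $\mathrm{KL}(P_j\|P_0)\le\frac12\sum_k\mathbb Ez_k^2$. The inequality $\log\cosh x\ge x^2/2-x^4/12$ gives $\mathrm{KL}(P_0\|P_j)\le\frac14\sum_k\mathbb Ez_k^2$. Since $n\ge cm$ by (18),
$$\sum_k\mathbb Ez_k^2\le\frac{\kappa^2}{\sigma^4}\Big(\frac{n^2}m+n\int\chi^4\Big)\le\frac{Cn^2\kappa^2}{\sigma^4m}.$$
Thus $n\ge c\sigma^2\sqrt{mL}/\kappa$, which is the second term. ∎

## 5. Proof of Theorem 2

### 5.1 Upper bound

To avoid logarithmic losses we use stochastic gradient descent with a growing resolution, in the spirit of multilevel approximation [20].

Use the paired data of Section 2, and start from the zero coefficient vector. Run epochs $m=1,2,4,\dots,M$. In epoch $m$, use the features $x=(\psi_{jk})_{j\le s,\,k\le m}$ and the step size $\eta=1/(4sm)$, so that $\eta\|x\|^2\le1$. Pad the current vector with zeros. Then perform
$$\hat\theta\leftarrow\hat\theta+\eta\,(y-\langle\hat\theta,x\rangle)\,x$$
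on $\lceil(2\alpha+1)\Lambda/\eta\rceil$ fresh pairs. Over one epoch, the factors $1-\eta/\Lambda$ multiply to at most $2^{-2\alpha-1}\le1/4$.

Take $M$ as large as the sample permits, so that $M\asymp n/s$. If no epoch fits, or if $\mathcal O+\mathcal B\ge1$, the zero estimator already satisfies the bound.

Write $\hat\theta=a+\zeta$, where $a$ is the iterate obtained with the noise set to zero. Let $\Sigma=\mathbb Exx^\top\succeq\Lambda^{-1}I$.

*Noiseless part.* Put $e=a-\theta^{\le m}$. An update replaces $e$ by $e-\eta(\langle e,x\rangle-r_m)x$. Since $\eta\|x\|^2\le1$,
$$\|e_{\rm new}\|^2\le\|e\|^2-\eta\langle e,x\rangle^2+\eta r_m^2 .$$
The pair is fresh, so (3) gives
$$\mathbb E\|e_{\rm new}\|^2\le(1-\eta/\Lambda)\,\mathbb E\|e\|^2+\eta\Lambda sm^{-2\alpha}.$$
Let $E_m=\mathbb E\|a-\theta\|^2$ at the end of epoch $m$, and $E_{1/2}=\|\theta\|^2\le s$. Then
$$E_m\le2^{-2\alpha-1}E_{m/2}+(\Lambda^2+1)sm^{-2\alpha}.$$
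By induction, $E_M\le2(\Lambda^2+1)sM^{-2\alpha}\le C\mathcal B$.

*Noise part.* We have $\zeta_{\rm new}=(I-\eta xx^\top)\zeta+\eta\sigma\varepsilon x$ and $(I-\eta xx^\top)^2\preceq I-\eta xx^\top$. If $\mathbb E\zeta\zeta^\top\preceq(\eta\sigma^2+u)I$ with $u\ge0$, it follows that
$$\mathbb E\zeta_{\rm new}\zeta_{\rm new}^\top\preceq(\eta\sigma^2+u)(I-\eta\Sigma)+\eta^2\sigma^2\Sigma\preceq\big(\eta\sigma^2+(1-\eta/\Lambda)u\big)I .$$
By induction, every epoch ends with $\mathbb E\zeta\zeta^\top\preceq2\eta\sigma^2I$. Indeed, the step size halves between epochs, so we can start each epoch with $u=3\eta\sigma^2$, and $u$ then shrinks by a factor of at least four. In particular, every final coordinate of $\zeta$ has second moment at most $C\sigma^2/n$.

Let $\hat f_1=\sum_{k\le k_*}\hat\theta_{1k}\phi_k$, where $k_*=\min\{M,\lceil(n/\sigma^2)^{1/(2\beta+1)}\rceil\}$, with $k_*=M$ if $\sigma=0$. Then
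$$\mathbb E\|\hat f_1-f_1\|^2\le2E_M+Ck_*\sigma^2/n+k_*^{-2\beta}\le C(\mathcal O+\mathcal B),$$
where we used $M^{-2\beta}\le sM^{-2\alpha}$.

### 5.2 Lower bound

The bound $\mathcal R\ge c\min(1,\mathcal O)$ is the classical univariate one. It follows from Assouad's lemma [21, Chapter 2] applied to the functions (19), with independent uniform covariates and all other components zero.

Let $s\ge17$. Apply Lemma 4 with $r$ the largest even integer below $s$ and with $w=\min(1/4,r/n)$. Let $X_0$ be the covariate of interest, and make any remaining covariate independent and uniform. Compare the zero function with (17), where now
$$\kappa=c\min\{rw^{2\alpha},W^{2\beta}\}.$$
By (13), $u\in\mathcal W_\alpha$ and $g\in\mathcal W_\beta$. The two data sets coincide with probability at least $(1-p)^n\ge e^{-2}$, while the two components of interest are at squared distance $\kappa$. Hence
$$\mathcal R\ge c\kappa\ge c\min\{1,\mathcal B,(s^2/n)^{2\beta}\}.$$

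For $s\le16$, use independent uniform covariates and compare zero with one bump of width $1/(2n)$ and squared norm $cn^{-2\beta}$. The bump is missed with probability at least $1/2$, which gives the same bound.

Finally, if $\beta=\alpha$ then $(s^2/n)^{2\beta}\ge\mathcal B$, so the bounds match. If $\alpha\ge3/2$ and $\sigma=1$, then either $s\ge\sqrt n$ and $(s^2/n)^{2\beta}\ge1$, or $s<\sqrt n$ and $\mathcal B\le n^{1/2-\alpha}\le\mathcal O$. The bounds match in both cases. ∎
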